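\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newenvironment{proof}{{\it Proof:\/}}{$\Box$\vskip 0.08in}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{property}[theorem]{Property}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\HH}{\mathcal H}
\newcommand{\nn}{\mathfrak n}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
{\LARGE Khovanov homology: torsion and proper links}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.1in}

\begin{center}
\begin{minipage}{4.7in}\footnotesize
\textsc{Abstract.}
A link is proper if each component has even linking number with the union
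of the others. We prove Shumakovitch's torsion conjecture for all proper
links: the Khovanov homology of a nontrivial proper link has a direct summand
$\Z_2$. Nothing is assumed about a diagram. This extends Cheng's recent theorem
on knots to links with any number of components, among them all boundary
links and all slice links. It follows that a link is trivial if and only if its
Khovanov homology has no summand $\Z_2$ and its Jones polynomial does not
vanish at $\sqrt{-1}$.
\end{minipage}
\end{center}

\section*{Introduction}

Shumakovitch conjectured that the only links without $2$-torsion in Khovanov
homology are the trivial knot, the Hopf link, and their connected and split
sums. He proved this for alternating links \cite{Sh-1}. Asaeda and Przytycki
found $\Z_2$-torsion for semi-adequate diagrams whose state graph has an odd
cycle, or an even cycle with a singular edge \cite{AP}. Their method was carried
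further in \cite{PS,Ch-1}, and Gujral and Wang treated knots of unknotting
number one \cite{GW}. Very recently Cheng proved the conjecture for all knots
\cite{Ch-2}.

We prove it for all {\it proper} links, that is, links in which every
component has even linking number with the rest. Knots are proper, and so are
all links whose linking numbers vanish. For links which are not proper the
conjecture remains open in general (see Remark \ref{5.6}).

We take from Cheng a polynomial model of the Khovanov complex, which goes back
to Ballinger \cite{Ba}, and the idea of conjugating its differential so as to
force a certain operator to be nilpotent. For a knot that operator records the
quantum grading modulo $4$. For a link it has further terms, and we use these to
show that a proper link with several components and no summand $\Z_2$ is split.

The first section contains the definitions and the theorems which we quote.

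The second section adapts the polynomial model to links.

The third section constructs operators attached to the components of a link,
and shows where the linking numbers enter.

The fourth section introduces a nilpotency property of perturbed
differentials and verifies it for one particular perturbation. With three or
more components this takes more than a conjugation.

The fifth section proves the main result, Theorem \ref{5.2}, and draws its
consequences.

\section{Basic properties of reduced homology modulo 2}

We write $\F=\Z_2$ and $R=\F[h]/(h^2)$. Except in Lemma \ref{1.2} we compute
in characteristic $2$, and $[f,g]=fg+gf$. Bidegrees are written as
(homological degree, quantum degree $q$).\footnote{These are the gradings of
\cite{Kh,BN}. The framed gradings of \cite{AP} differ from them by an affine
change of coordinates.}

\begin{definition}[\cite{BN,Tu}]\label{1.1}\ \\
Let $D$ be a diagram of an oriented link $L$ with a base point.
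\begin{enumerate}
\item[(i)] To a Kauffman state of $D$ we assign the commutative $R$-algebra
with one generator $X$ for each circle, subject to $X^2=hX$, and to $X=0$ for
the circle through the base point. A merge identifies two generators $X_1,X_2$,
and a split is multiplication by $X_1+X_2+h$. The resulting cube is the reduced
Bar-Natan complex $C=C(D)$ over $R$. Here $X$ and $h$ have bidegree $(0,-2)$.
\item[(ii)] The homology $\HH$ of $\bar C=C/hC$ is the reduced Khovanov
homology of $L$ over $\F$.
\item[(iii)] The Turner differential $b:\HH\to\HH$, of bidegree $(1,2)$, is
the connecting map of $0\to\bar C\stackrel{h}{\to}C\to\bar C\to 0$.
\end{enumerate}
\end{definition}

A point of $D$ acts on $\HH$ through the generator of the circle containing it.
This {\it dot} has square zero, depends only on the component on which the point
lies, and is zero for the component of the base point \cite{HN}.

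The next lemma is known (\cite[Lemma 3.2.A]{Sh-2}, \cite[Lemma 2.1]{Ch-2}). We
recall Cheng's argument, which applies to links without change.

\begin{lemma}\label{1.2}
If $b\neq 0$ then the unreduced homology $Kh(L;\Z)$ has a direct summand $\Z_2$.
\end{lemma}
\begin{proof}
In the unreduced integral complex let $T$ be the dot at the base point, and
replace the generator $X$ of each circle by $X'=X-T$. Then $X'^2=-2TX'$, and a
split is multiplication by $X'_1+X'_2+2T$. So this complex is the integral
reduced Bar-Natan complex at $h=-2T$. Its differential is $d_0-2Td_1$, where
$d_0+hd_1$ reduces to the differential of $C$. Modulo $2$ it is the direct sum
$\bar C\oplus T\bar C$, and the component of the Bockstein map from $\HH$ to
$T\HH$ is $b$. A nonzero Bockstein map gives a summand $\Z_2$.
\end{proof}

\begin{lemma}\label{1.3}
Let $L$ be the connected sum of $L'$ and $L''$ formed at the base points, or
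their split sum with the base point on $L'$. If $b=0$ for $L$, then $b=0$ for
$L'$ and for $L''$. In the split case the base point of $L''$ is arbitrary.
\end{lemma}
\begin{proof}
The complex of $L$ is the tensor product over $R$ of the complex of $L'$ with
the reduced, respectively unreduced, complex of $L''$. Thus
$b=b'\otimes 1+1\otimes b''$ on a tensor product of nonzero graded spaces. Both
$b'$ and $b''$ raise the degree, so both vanish. The reduced complex of $L''$ is
a quotient of the unreduced one, and the quotient map is onto on homology
modulo $h$, by the splitting in the previous proof. This settles the split case.
\end{proof}

\begin{definition}\label{1.4}
Let $L$ have components $L_0,\dots,L_\mu$, with the base point on $L_0$. Let
$\lambda_k\in\F$ be the linking number of $L_k$ with $L\setminus L_k$ modulo $2$.
The link is proper if $\lambda_k=0$ for all $k$.
\end{definition}

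We use the following three results.

\begin{property}\label{1.5}\
\begin{enumerate}
\item[(i)] {\rm [Cheng \cite[Theorem 1.2]{Ch-2}]}\ For every nontrivial knot,
$b\neq0$.
\item[(ii)] {\rm [Lipshitz--Sarkar \cite[Theorem 1]{LS}]}\ Let $X$ be the dot on
$L_k$. If $\HH$ is a free $\F[X]/(X^2)$-module, then a sphere in $S^3\setminus L$
separates $L_k$ from $L_0$.
\item[(iii)] {\rm [Murakami \cite{Mu}]}\ The Jones polynomial satisfies
$V_L(\sqrt{-1})\ne0$ if and only if $L$ is proper.
\end{enumerate}
\end{property}

\section{Diagrams with auxiliary crossings}

Choose the diagram $D$ so that, for $k=1,\dots,\mu$, a short arc of $L_k$ runs
next to a short arc of $L_0$ and in the same direction. Replace each of these
pairs of arcs by a crossing, called {\it auxiliary} and numbered $k$. We get a
knot diagram $\hat D$, and the oriented smoothing of its auxiliary crossings
is $D$. Order the set $I$ of crossings of $\hat D$ with the auxiliary ones first.
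From now on
\begin{center}
$k,l$ are auxiliary crossings, \ $i,j$ are crossings of $D$, \ and $m,m'\in I$.
\end{center}

Let $A$ be the interlacement matrix of $\hat D$ over $\F$. Thus $A_{mm'}=1$
exactly when $m\neq m'$ and the visits to $m$ and $m'$ alternate along the knot.
It is symmetric with zero diagonal, and each row has sum zero by Gauss's parity
condition. Between its two visits to $k$ the knot traverses $L_k$. Hence
$A_{kl}=0$, and $A_{ki}=1$ exactly when $i$ is a crossing of $L_k$ with another
component.

Take variables $c_m$ of weight $1$, give $h$ weight $2$, and put
$$x_m=c_m^2,\qquad \bar x_m=x_m+h,\qquad \theta_m=(Ax)_m=(A\bar x)_m,\qquad
S=R[x_m:m\in I].$$
Note that $\sum_m x_m\theta_m=0$ and $\theta_m^2=\sum_{m'}A_{mm'}x_{m'}^2$.

We record a state of $\hat D$ by $\tau\in\F^I$, where $\tau_m=0$ means the
oriented smoothing. Let $M_\tau$ be a copy of $R[c_m:m\in I]$. It is a free
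$S$-module on the square-free monomials. Let $e_m$ and $p_m$ be the $S$-linear
maps which, respectively, insert and delete the factor $c_m$ in such a monomial,
and give zero when this is impossible. Multiplication by $c_m$ is then
$e_m+x_mp_m$. Let $\partial_m$ differentiate the coefficients of the square-free
monomials with respect to $x_m$. On $M_\tau$ define
$$\omega_m=e_mp_m+\tau_m,\qquad J_m=c_m\omega_m,\qquad
Q_m=\theta_mc_m+\bar x_mJ_m,\qquad Q=\sum_mQ_m.$$
We have $J_m=x_mp_m$ if $\tau_m=0$, and $J_m=e_m$ if $\tau_m=1$. Therefore
\begin{equation}\label{eqQ}
Q_m=(\theta_m+\tau_m\bar x_m)\,e_m+x_m\bigl(\theta_m+(\tau_m+1)\bar x_m\bigr)\,p_m .
\end{equation}
The $Q_m$ commute, so
$$Q^2=\sum_m x_m\theta_m(\theta_m+\bar x_m)
=\sum_{m,m'}A_{mm'}x_mx_{m'}(x_m+x_{m'}+h)=0 .$$

\begin{lemma}[{\cite[Section 3]{Ch-2}}]\label{2.1}\ \\
The homology of $(M_\tau,Q)$ is a cyclic $S$-module, isomorphic to the algebra
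$C_\tau$ which Definition \ref{1.1} assigns to $\tau$. The element $\bar x_m$ acts
as the sum of the generators of the two arcs at $m$. If $\tau$ and $\tau'$
differ only at $m$, then $c_m:M_\tau\to M_{\tau'}$ induces the merge or the
split. Moreover, $(M_\tau,Q)$ has a homogeneous $R$-linear contraction onto its
homology.
\end{lemma}
\begin{proof}
We recall the argument, working over $\F[h]$ in place of $R$. Let
$A_\tau=A+{\rm diag}(\tau)$ have rank $r$. Identify $M_\tau$ with
$S\otimes\Lambda(\F^I)$. By (\ref{eqQ}), $Q$ is exterior multiplication by the
vector $A_\tau\bar x$ plus a contraction. Choose a basis $f_1,f_2,\dots$ of
$\F^I$ whose first $r$ members span the image of $A_\tau$, and put
$w_\beta=f_\beta\cdot\bar x$. Since $A_\tau$ is symmetric, the coordinates of
$A_\tau\bar x$ along $f_1,\dots,f_r$ are independent linear forms spanning the
same space as $w_1,\dots,w_r$. They form a regular sequence. Eliminating them one
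at a time, we see that taking the coefficient of $f_1\wedge\dots\wedge f_r$
modulo $(w_1,\dots,w_r)$ is a quasi-isomorphism. Its target is the Koszul complex
of the regular sequence $w_\beta^2+hw_\beta$, $\beta>r$. So the homology is
$S/(A_\tau\bar x,\ x_m\bar x_m)$, on a generator of weight $r$. It is free over
the principal ideal domain $\F[h]$, which gives the contraction.

Label the edges of $\hat D$ by starting with $0$ at the base point and adding
$\bar x_m$ at every passage through $m$. The two incoming labels at $m$ have sum
$\theta_m+\bar x_m$. So $A_\tau\bar x=0$ says that the label is constant on each
circle of $\tau$, and the relations $x_m\bar x_m=0$ say that $X^2=hX$ for each
label $X$. In the direction of a merge $r$ increases by one. There $c_m$ sends
the generator to the generator, because of the weights and because $c_m^2=x_m$
does not kill it. In the opposite direction $c_m$ therefore sends the generator
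to $x_m=X_1+X_2+h$. Finally we reduce modulo $h^2$.
\end{proof}

Let $M$ be the sum of the $M_\tau$ with $\tau_k=0$ for all $k$; these are the
states of $D$. Let $E_i$ be the identity map from the summands with the
$0$-smoothing at $i$ to those with the $1$-smoothing. Let $F_i$ be the identity
map in the opposite direction. Both vanish on the other summands. Put
$$d=\sum_ic_iE_i,\qquad H_i=c_iF_i,\qquad a_i=F_i\omega_i .$$
At a positive crossing, where the $0$-smoothing is the oriented one, put
$\nu_i=1$ and $G_i=\partial_iH_i$. At a negative crossing put $\nu_i=0$ and
$G_i=H_i\partial_i$.

\begin{lemma}\label{2.2}
The operators $c_m$, $\omega_m$, $J_m$ and $Q$ commute with every $c_iE_i$ and
every $H_i$. Furthermore
$$[Q,c_m]=x_m\bar x_m,\quad [Q,J_m]=x_m\theta_m,\quad [Q,\omega_m]=Q_m,\quad
[d,H_i]=x_i,$$
\begin{align*}
[Q,F_i]&=\bar x_iH_i, & [d,F_i]&=c_i,\\
[Q,a_i]&=\theta_iH_i, & [d,a_i]&=J_i,\\
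[Q,p_iF_i]&=\theta_iF_i+\bar x_ia_i, & [d,p_iF_i]&=\omega_i+\nu_i,\\
[Q,G_i]&=(Ac)_iH_i+(\theta_i+h)a_i, & &\\
[Q,\partial_k]&=(Ac)_k+(\theta_k+h)p_k, & [Q,p_k]&=\theta_k .
\end{align*}
\end{lemma}
\begin{proof}
The operator $\omega_m$ is an idempotent, and each of $c_m,E_m,F_m$ exchanges
its two eigenvalues. This gives the first sentence, and also $J_m^2=0$,
$[c_m,J_m]=x_m$ and $[J_i,F_i]=H_i$. Together with $[E_i,F_i]=1$, these imply the
first three lines of formulas. The formulas for $p_iF_i$ and $p_k$ follow from
(\ref{eqQ}) and $[e_m,p_m]=1$, since $a_i$ equals $F_ip_ie_i$ at a positive
crossing and $F_ie_ip_i$ at a negative one. On a summand with $\tau_m=0$,
differentiating (\ref{eqQ}) gives $[Q,\partial_m]=(Ac)_m+(\theta_m+h)p_m$. This
also yields $[Q,G_i]$, because $p_iH_i=a_i$ at a positive crossing and
$H_ip_i=a_i$ at a negative one.
\end{proof}

Thus $(H(M,Q),d)$ is the complex $C$. Up to a constant, $q$ is the homological
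degree minus the weight, and we use this formula to define $q$ on $M$. On $\HH$
the element $x_i$ acts as zero, and $x_k$ acts as the dot on $L_k$.

Let $s$ be a variable of bidegree $(-1,-3)$, and put $t=s^2$ and
$$\delta_0=Q+sd .$$
This is a homogeneous differential. We call an operator {\it even} or {\it odd}
according to the parity of the amount by which it changes $q$; in particular $s$
is odd. We also allow a finite, possibly empty, list $y$ of even variables.

\begin{definition}\label{2.3}
A perturbation is an odd $R[[s,y]]$-linear operator $\delta$ on $M[[s,y]]$ such
that $\delta^2=0$ and $\delta\equiv Q$ modulo $s$. It need not be homogeneous.
\end{definition}

We attach a minimal model to $\delta=Q+\Delta$ by applying the homological
perturbation lemma (see \cite{Cr}) twice. Let $(\iota,\pi,\kappa)$ be the
contraction of $(M,Q)$ onto $C$, with the usual side conditions. The lemma gives a
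contraction of $(M[[s,y]],\delta)$ onto $C[[s,y]]$, with inclusion
$\iota_\delta=(1+\kappa\Delta)^{-1}\iota$, projection
$\pi_\delta=\pi(1+\Delta\kappa)^{-1}$ and differential $\pi\Delta\iota_\delta$.
The parity of $q$ is constant on $C$. So this differential is $s\delta^\flat$,
where $\delta^\flat$ is a differential on $C[[t,y]]$. An even operator $f$ gives
the operator $f^\flat=\pi_\delta f\iota_\delta$ on $C[[t,y]]$.

Next let $\nn=(h,t,y)$. Contract $(\bar C,\ \delta^\flat\bmod\nn)$ onto its
homology $\HH_\delta$ and apply the lemma again. We get a differential
$\delta^\natural\equiv0\pmod\nn$ on $\HH_\delta\otimes R[[t,y]]$, the
{\it minimal model} of $\delta$, and operators $f^\natural$. The following rules
are immediate from the formulas of the lemma. They also hold modulo $h$.

\begin{property}\label{2.4}\
\begin{enumerate}
\item[(i)] Even chain maps between perturbations induce chain maps of minimal
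models. Identities are preserved, and compositions are preserved up to homotopy.
Since $\delta^\natural\equiv0\pmod\nn$, an even isomorphism induces an isomorphism.
\item[(ii)] If $f$ is even and either $f$ or $sf$ is a commutator with $\delta$,
then $f^\natural$ is a commutator with $\delta^\natural$.
\item[(iii)] If $\partial\delta/\partial y_k=sf$, then
$\partial\delta^\natural/\partial y_k=f^\natural$. If $\delta+shf$ is a
perturbation, then $(\delta+shf)^\natural=\delta^\natural+hf^\natural$.
\end{enumerate}
\end{property}

For $\delta_0$ we use homogeneous contractions. Then $\HH_{\delta_0}=\HH$ and
\begin{equation}\label{eqmin}
\delta_0^\natural=hb+t\alpha_0+ht\alpha_1+O(t^2),
\end{equation}
where $\alpha_0$ and $\alpha_1$ have bidegrees $(3,6)$ and $(3,8)$.

\section{Operators attached to the components}

The operators $H_i$ and $p_k$ commute and have square zero. If $u$ is a linear
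combination of them with coefficients in $S[s]$, let $u^{(2)}$ be the second
elementary symmetric function of its terms. Then
$(u+v)^{(2)}=u^{(2)}+v^{(2)}+uv$. Define\footnote{The sum $\chi_k$ is the operator
with which Batson and Seed deform the Khovanov differential \cite{BS}. Quadratic
expressions in reverse saddles, such as $n_k$, are used in \cite{Sa,Ch-2},
following \cite{GHM}.}
$$\chi_k=\sum_iA_{ki}H_i,\qquad \xi_k=\chi_k+sp_k,\qquad n_k=\chi_k^{(2)},\qquad
\phi_k=\sum_iA_{ki}F_i,$$
$$N_k=n_k+s(p_k\chi_k+\phi_k)+s^2\partial_k,\qquad K=\sum_kx_kN_k .$$
The operators $\xi_k$, $N_k$ and $K$ have bidegrees $(-1,-2)$, $(-2,-4)$ and
$(-2,-6)$.

\begin{lemma}\label{3.1}
We have $[\delta_0,\xi_k]=0$, \ $[\delta_0,N_k]=sh\xi_k$ and $[K,N_k]=tN_k$. The
commutator $[N_k,x_l]$ is $t$ if $k=l$, and zero otherwise. In particular $N_k$
and $K$ are chain maps modulo $h$.
\end{lemma}
\begin{proof}
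Since $A_{kl}=0$, we have $[d,\chi_k]=\theta_k=[Q,p_k]$, which is the first formula.
Next,
\begin{equation}\label{eqdn}
[d,n_k]=\theta_k\chi_k+\sum_iA_{ki}x_iH_i .
\end{equation}
Adding $[Q,p_k\chi_k+\phi_k]=\theta_k\chi_k+\sum_iA_{ki}\bar x_iH_i$, we find that
the coefficient of $s$ in $[\delta_0,N_k]$ is $h\chi_k$. The coefficient of $s^2$ is
$\theta_kp_k+(Ac)_k+[Q,\partial_k]=hp_k$, and the other coefficients vanish. The
formula for $[N_k,x_l]$ is clear. The $N_k$ commute with one another, so
$[K,N_k]=tN_k$.
\end{proof}

For each pair $\rho=\{i,j\}$ with $A_{ij}=1$ put $T_\rho=x_iH_j+x_jH_i$, so that
$[\delta_0,H_iH_j]=sT_\rho$. For $\rho=k$ put $T_\rho=x_k\xi_k$. Every $T_\rho$
commutes with $\delta_0$. Order the indices $\rho$ with the pairs first, and define
$$\Theta=\sum_{\rho<\rho'}T_\rho T_{\rho'} .$$
Write $T=\sum_i\theta_iH_i$. Then $\sum_\rho T_\rho=T+s\sum_kJ_k$. From
$\Theta=(\sum T_\rho)^{(2)}+\sum T_\rho^{(2)}$ we get
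$\Theta=\Theta_0+s\Theta_1+s^2\Theta_2$, where
\begin{align*}
\Theta_0&=\sum_{i<j}(\theta_i\theta_j+A_{ij}x_ix_j)H_iH_j+\sum_kx_k^2n_k,\\
\Theta_1&=\sum_kJ_k(T+x_k\chi_k),\qquad\qquad \Theta_2=\sum_{k<l}J_kJ_l .
\end{align*}
We now simplify $\Theta$ by an explicit homotopy. Put
\begin{align*}
v_0&=\sum_{i<j}\bigl(\theta_ja_iH_j+A_{ij}(x_jF_iH_j+hH_iF_j)\bigr)+\sum_kc_kn_k,\\
v_1&=\sum_{m<j}(J_ma_j+A_{mj}c_mF_j)+\sum_k\omega_k\chi_k+\sum_j(\theta_jp_jF_j+hG_j),\\
\Omega^\circ&=\sum_{m<m'}(J_mJ_{m'}+A_{mm'}c_mc_{m'})+\sum_m\theta_m\omega_m,\\
\Omega&=\Omega^\circ+\sum_j\nu_j\theta_j+h\sum_j[d,G_j]+h\sum_kx_k\partial_k .
\end{align*}

\begin{lemma}\label{3.2}
We have $\ \Theta+[\delta_0,v_0+sv_1]=hK+t\Omega$. Consequently $\Omega$ commutes
with $\delta_0$, and hence with $Q$ and with $d$.
\end{lemma}
\begin{proof}
We compare powers of $s$, using Lemma \ref{2.2} and $h^2=0$. First,
$$[Q,v_0]=\sum_{i<j}\bigl(\theta_i\theta_j+A_{ij}(\bar x_ix_j+h\bar x_j)\bigr)H_iH_j
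+\sum_kx_k\bar x_kn_k=\Theta_0+h\sum_kx_kn_k .$$

The coefficient of $s$ on the left is $\Theta_1+[d,v_0]+[Q,v_1]$. Leave out the
last sum in $v_1$ for the moment, and divide the remaining terms into three groups.
The first group is
$$\sum_kJ_kT+\sum_{i<j}\theta_j(J_iH_j+x_ja_i)
+\sum_{m<j}(x_m\theta_ma_j+\theta_jJ_mH_j).$$
It equals $\sum_j\sum_{m\ne j}x_m\theta_ma_j=\sum_jx_j\theta_ja_j$. The second group
contains, for each $i<j$ with $A_{ij}=1$, the expression
\begin{multline*}
(x_jc_iH_j+x_j^2F_i+hx_iF_j+hc_jH_i)+(x_i\bar x_iF_j+\bar x_jc_iH_j)\\
=x_j^2F_i+x_i^2F_j+h(c_jH_i+c_iH_j).
\end{multline*}
The third group contains, for each $k$, the expression
\begin{multline*}
x_kJ_k\chi_k+c_k[d,n_k]+Q_k\chi_k+x_k\bar x_k\phi_k+c_k\sum_iA_{ki}\bar x_iH_i\\
=h(J_k\chi_k+x_k\phi_k)+x_k^2\phi_k+hc_k\chi_k ,
\end{multline*}
where we used (\ref{eqdn}). The three groups add up to
$$h\sum_kx_k(p_k\chi_k+\phi_k)+\sum_j\bigl(x_j\theta_ja_j+\theta_j^2F_j+h(Ac)_jH_j\bigr).$$
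The second sum equals $\sum_j[Q,\theta_jp_jF_j+hG_j]$, so it cancels the terms which
we left out. The first sum is the coefficient of $s$ in $hK$.

The coefficient of $s^2$ on the left is $\Theta_2+[d,v_1]=\Omega+h\sum_kx_k\partial_k$,
as required. Finally, both $\Theta$ and $hK$ commute with $\delta_0$, so $\Omega$
does too.
\end{proof}

Let $\eps$ be the operator on $\bar C$, and on $\HH$, which multiplies an element
of quantum degree $q$ by $\lfloor q/2\rfloor\bmod 2$. Then $h\eps$ is a well defined
$R$-linear chain map of $C$.

\begin{theorem}\label{3.3}
There are constants $z_i,\gamma\in\F$ such that $\Omega$ induces on $C$ the operator
$$\sum_k\lambda_kx_k+\sum_iz_ix_i+h(\eps+\gamma).$$
\end{theorem}
\begin{proof}
{\it Step 1. Modulo $h$, the operator $\Omega^\circ$ acts on all states as one and
the same linear form $Z^\circ$ in the $x_m$.}\footnote{Compare
\cite[Lemma 4.2]{Ch-2}.}

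In this step we use all states $\tau$ of $\hat D$. Modulo $h$ we have
$$[Q,\Omega^\circ]=\sum_m(x_m\theta_mJ_m+\theta_m^2c_m+\theta_mQ_m)=0 .$$
The operator $\Omega^\circ$ is $S$-linear of weight $2$. So it acts on
$C_\tau/hC_\tau$ as a linear form in the labels of the circles, that is, as a linear
functional $\ell_\tau$ on $\ker A_\tau$. It commutes with the merge maps. Hence, for
adjacent states, one of the two functionals is the restriction of the other.

The labelling in Lemma \ref{2.1} identifies $\F^I$ with the space of mod $2$ cycles
in the graph $\hat D\subset S^2$, modulo the sum of all edges. The subspace
$\ker A_\tau$ is spanned by the circles of $\tau$. Color the regions of $\hat D$ as a
checkerboard. Their boundaries span $\F^I$, subject to just two relations: the black
boundaries add up to zero, and so do the white ones. The black boundaries are the
circles of one state $\tau_b$, and the white ones are the circles of a state $\tau_w$.
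So there is a linear form $Z^\circ$ extending both $\ell_{\tau_b}$ and $\ell_{\tau_w}$.

Let $\Sigma$ be a region in the complement of the circles of any state $\tau$. It
consists of regions of one color, say black, joined by bands. Pass from $\tau$ to
$\tau_b$ by cutting the black bands one at a time. The two sides of each band lie
either both in $\partial\Sigma$ or both outside it. So the edges of $\partial\Sigma$
form a union of circles at every stage, and
$\ell_\tau(\partial\Sigma)=\ell_{\tau_b}(\partial\Sigma)=Z^\circ(\partial\Sigma)$. Every
circle of $\tau$ bounds a union of such regions $\Sigma$. Hence $\ell_\tau$ is the
restriction of $Z^\circ$.

{\it Step 2. The terms with $h$.}
Put $Z=Z^\circ+\sum_j\nu_j\theta_j$. The operator $\Omega$ preserves each state and
has weight $2$. It satisfies $[\Omega,x_m]=hx_m$, since $[G_j,x_j]=H_j$. Also
$[h\eps,x_m]=hx_m$. So $\Omega+h\eps$ is $S$-linear on $C_\tau$, and it equals
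$Z+\gamma_\tau h$ for some $\gamma_\tau\in\F$. It commutes with $d$, and every edge
map of the cube is nonzero modulo $h$. Hence $\gamma_\tau$ does not depend on $\tau$.

{\it Step 3. The coefficient of $x_k$ in $Z$ is $\lambda_k$.}
The form $Z^\circ$ depends only on the projection of $\hat D$. A change of the
crossing $j$ adds $\theta_j$ to $Z$. So it adds $A_{kj}$ to the coefficient of $x_k$,
and it also adds $A_{kj}$ to $\lambda_k$. We may therefore assume that $L$ is a trivial
link, and must show that the coefficient is zero.

Now $\HH$ lies in a single homological degree. Work modulo $h$. All coefficients of
$\delta_0^\natural$ and of $T_\rho^\natural$ have odd homological degree, so they
vanish. By Property \ref{2.4}, the map $f\mapsto f^\natural$ is then multiplicative on
chain maps, and $\Theta^\natural=0$. Lemma \ref{3.2} gives $\Omega^\natural=0$, so $Z$
acts on $\HH$ as zero. The $x_i$ act as zero too. On the other hand $N_k^\natural$ is
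divisible by $t$, for reasons of degree. By Lemma \ref{3.1} its coefficient of $t$ has
commutator $1$ with $x_k$ and commutes with the other $x_l$. So the $x_k$ are linearly
independent operators on $\HH$, and none of them occurs in $Z$.
\end{proof}

\begin{corollary}\label{3.4}
If $b=0$, then $\alpha_0=0$ and every $\chi_k$ induces zero on $\HH$.
\end{corollary}
\begin{proof}
By (\ref{eqmin}), $\delta_0^\natural$ is divisible by $t$. By Lemma \ref{3.1} and
Property \ref{2.4}(ii), so is $h\xi_k^\natural$. This is the second claim. With $Z$ as
above, $(\Omega+Z+\gamma h)^\natural=h\eps+O(t)$ commutes with $\delta_0^\natural$. The
coefficient of $ht$ gives $[\alpha_0,\eps]=0$. But $\alpha_0$ raises $q$ by $6$, so
$[\alpha_0,\eps]=\alpha_0$.
\end{proof}

\section{Perturbations with the nilpotency property}

\begin{definition}\label{4.1}
Let $\delta$ be a perturbation without variables $y$ which commutes with all $x_k$ and
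all $\xi_k$. Then
$$\delta_y=\delta+s\sum_ky_k\xi_k$$
is a perturbation as well. We say that $\delta$ has the nilpotency property if
$\delta_y^\natural\equiv0\pmod{\nn^2}$ and the coefficient of $ht$ in $\delta_y^\natural$
is nilpotent.
\end{definition}

An isomorphism of such minimal models conjugates their quadratic coefficients by its
constant term. So the property depends only on the isomorphism class of the minimal
model of $\delta_y$.

The following lemma is needed only for links with at least three components.

\begin{lemma}\label{4.2}
If $\delta$ has the nilpotency property and $k\ne l$, then so does
$\delta'=\delta+s\,x_kx_l\xi_k\xi_l$.
\end{lemma}
\begin{proof}
Put $\eta=x_kx_l\xi_l$, so that $\eta^2=0$. The idea is that $\delta'_y$ comes from
$\delta_y$ by substituting $y_k+\eta$ for $y_k$.

Take one more even variable $z$, include it in $\nn$, and put
$\delta_{y,z}=\delta_y+sz\xi_k$. The map
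$${\rm ev}:\ \sum_{r\ge0}z^ru_r\longmapsto u_0+\eta u_1$$
is a chain map from $\delta_{y,z}$ to $\delta'_y$, and ${\rm ev}\circ(z+\eta)=0$. So it
defines a chain map from the cone of $s(z+\eta)$ to $\delta'_y$. Apply the first
contraction to both halves of the cone and divide the differential by $s$. We get an
$R[[t,y]]$-linear chain map
$${\rm Cone}(z+\eta^\flat)\longrightarrow \bigl(C[[t,y]],(\delta'_y)^\flat\bigr).$$
It is a quasi-isomorphism modulo $(h,t,y)$, because the sequence
$$0\to\bar C[[z]]\stackrel{z+\eta}{\longrightarrow}\bar C[[z]]
\stackrel{\rm ev}{\longrightarrow}\bar C\to0$$
is exact. By the second contraction, this cone is homotopy equivalent to the cone of
$z+\eta^\natural$ on $U=\HH_\delta\otimes R[[t,y,z]]$. The differential of $U$ is
$\delta_y^\natural$ with $y_k$ replaced by $y_k+z$. It lies in $\nn^2$, and we write its
quadratic part as $B_0+zB_1+z^2B_2$, where the $B_r$ do not involve $z$.

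Let $\mathcal A$ be the algebra of endomorphisms of $\HH_\delta$ which commute with
$x_k$, and let $\mathcal I=x_k\mathcal A$. This is an ideal of $\mathcal A$, and
$\mathcal I^2=0$ because $x_k^2=0$ on $\bar C$. The algebra $\mathcal A$ contains $x_l$.
It also contains all quadratic coefficients of $\delta_y^\natural$, as we see from the
lowest order terms of $[\delta_y^\natural,x_k^\natural]=0$. By Property \ref{2.4},
$$\eta^\natural\equiv x_k^\natural\,x_l^\natural\,
\frac{\partial\delta_{y,z}^\natural}{\partial y_l}\equiv z\Lambda'+\Lambda\pmod{\nn^2},$$
where $\Lambda'\in\mathcal I$, and $\Lambda$ is linear in $h,t,y$ with coefficients in
$\mathcal I$. Thus $\psi=(z+\eta^\natural)(1+\Lambda')^{-1}$ is congruent to $z+\Lambda$
modulo $\nn^2$.

Put $W=\HH_\delta\otimes R[[t,y]]$. Since $z+\Lambda$ is monic in $z$, the map
$U\oplus W\to U$, $(u,w)\mapsto\psi u+w$, is an isomorphism on the graded modules
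associated to the $\nn$-adic filtrations (shifted by one on the first summand). By
completeness it is a filtered isomorphism. So $z+\eta^\natural$ is a split injection of
$R[[t,y]]$-modules, and its cone is homotopy equivalent to its cokernel, which we
identify with $W$. On associated graded modules the projection $U\to W$ sends $z^rw$ to
$\Lambda^rw$. Hence the differential of $W$ lies in $(h,t,y)^2$ and has quadratic part
$B_0+\Lambda B_1$.

We have obtained a chain map from $W$ to the minimal model of $\delta'_y$ which is a
quasi-isomorphism modulo $(h,t,y)$. Both differentials vanish modulo this ideal, so the
map is an isomorphism. The coefficient of $ht$ in $B_0+\Lambda B_1$ is a nilpotent element
of $\mathcal A$ plus an element of $\mathcal I$. It is therefore nilpotent.
\end{proof}

\begin{theorem}\label{4.3}
If $b=0$, then $\delta_0+s\Theta$ has the nilpotency property.
\end{theorem}
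\begin{proof}
For $\delta=\delta_0$, the linear coefficients of $\delta_y^\natural$ are $b$, $\alpha_0$
and the maps induced by the $\chi_k$. They vanish by Corollary \ref{3.4}. The coefficient
of $ht$ is $\alpha_1$, which is nilpotent because it raises the homological degree. So
$\delta_0$ has the nilpotency property.

We add the terms $sT_\rho T_{\rho'}$, $\rho<\rho'$, one at a time. They lie in the
commutative algebra generated by $S[s]$, the $H_i$ and the $p_k$. Let $\delta$ be the
differential reached so far. If $\rho=\{i,j\}$ we use Cheng's conjugation
\cite[Section 4.1]{Ch-2}. The operator $u=H_iH_jT_{\rho'}$ satisfies $u^2=0$,
$[\delta,u]=sT_\rho T_{\rho'}$ and $u[\delta,u]=0$, and it commutes with the $\xi_k$. Hence
$$(1+u)^{-1}\delta_y(1+u)=\delta_y+sT_\rho T_{\rho'},$$
and the property is preserved. In the remaining case $\rho=k$ and $\rho'=l$, and Lemma
\ref{4.2} applies.
\end{proof}

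It remains to compute the minimal model of $\delta_0+s\Theta$. For this we turn the
homotopy of Lemma \ref{3.2} into a conjugation.

\begin{lemma}\label{4.4}
Let $L$ be proper and let $b=0$. Then $\delta_0+s\Theta$ is conjugate, by an even
automorphism, to a perturbation whose minimal model is $\HH\otimes R[[t]]$ with the
differential
$$hK^\natural+ht(\alpha_1+\eps+\gamma)+O(t^2).$$
Here $K^\natural$ is formed with respect to $\delta_0$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ be the algebra generated by $S$, the $c_k$, and the $F_i,a_i,H_i$. The
product of any two of $F_i,a_i,H_i$ with the same index is zero. So $\mathcal B$ is
commutative. It contains $\Theta_0$ and $v_0$, and $[Q,\mathcal B]\subset\mathcal B$.
Expand $v_0$ into monomials $v$, each of which involves two crossings of $D$, and put
$g=\prod_v(1+sv)$. Since $v^2=0$ and $v[Q,v]=0$, we have
$$g^{-1}Qg=Q+s[Q,v_0],\qquad g^{-1}\Theta_0g=\Theta_0 .$$

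Fix $i$. The monomials which involve the crossing $i$ add up to $F_iw$, where
$w=u_i\omega_i+u_i'+u_i''c_i$. Here $u_i,u'_i,u''_i\in\mathcal B$ have square zero and
contain none of $F_i,a_i,H_i$. More precisely, $u_i=\sum_{j>i}\theta_jH_j$, and $u_i'$ is
an $S$-linear combination of the $H_j$. The corresponding factors of $g$ have product
$1+sF_iw$, and the other factors commute with $c_iE_i$. From $wc_i=c_i(w+u_i)$ and
$w^2=u_iu_i''c_i$ we get
$$(F_iw)\,c_iE_i\,(F_iw)=F_i\,wc_iw=H_i(w+u_i)w=H_iu_iu_i' .$$
Therefore
$$g^{-1}dg=d+s[d,v_0]+s^2\sum_iH_iu_iu_i' .$$
Finally, $[J_k,c_k]=x_k$ gives
$$g^{-1}\Theta_1g=\Theta_1+s\sum_kx_k(T+x_k\chi_k)n_k+O(s^2).$$
Altogether $\delta'=g^{-1}(\delta_0+s\Theta)g$ satisfies
$$\delta'=\delta_0+s(\Theta+[\delta_0,v_0])+s^3\Omega'+O(s^4),$$
where
$$\Omega'=\sum_iH_iu_iu_i'+\sum_kx_k(T+x_k\chi_k)n_k .$$
All factors in $\Omega'$ commute with $Q$, while $u_i$, $T$ and $x_k^2+hx_k$ are
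commutators with $Q$. So $\Omega'$ induces $h\sum_kx_k\chi_kn_k$ on $C$.

Now put $v_2=v_1+\sum_iz_iH_i$, with the $z_i$ of Theorem \ref{3.3}, and conjugate
$\delta'$ by $1+s^2v_2$. Modulo $s^4$ this adds $s^2[\delta',v_2]$. By Lemma \ref{3.2},
$\delta'=\delta_0+sh\sum_kx_kn_k+O(s^2)$. Modulo $h$ the operator $v_2$ is $S$-linear and
commutes with every $H_i$, so it commutes with $h\sum_kx_kn_k$. Using Lemma \ref{3.2} once
more, we find that the result is
$$\delta''=\delta_0+shK+s^3\Bigl(\Omega+\sum_iz_ix_i+\Omega'\Bigr)+O(s^4).$$
Since $L$ is proper, Theorem \ref{3.3} gives
$$(\delta'')^\flat=\delta_0^\flat+hK^\flat
+ht\Bigl(\eps+\gamma+\sum_kx_k\chi_kn_k\Bigr)+O(t^2).$$
Modulo $t^2$ this differs from $\delta_0^\flat$ by a multiple of $h$. As $h^2=0$, the second
contraction transfers the difference linearly. The operators $x_k,\chi_k,n_k$ are chain maps
of $\bar C$, and $\chi_k$ induces zero on $\HH$ by Corollary \ref{3.4}. By the same corollary
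$\delta_0^\natural=ht\alpha_1+O(t^2)$. This gives the formula.
\end{proof}

\section{Torsion in the Khovanov homology of proper links}

\begin{theorem}\label{5.1}
Let $L$ be a proper link with at least two components. If $b=0$, then $L$ is split.
\end{theorem}
\begin{proof}
Modulo $(h,t^2)$ write
$$K^\natural=K^0+tK^1,\qquad N_1^\natural=N^0+tN^1,\qquad x_1^\natural=X+tX^1 ,$$
where the superscripts are indices and $X$ is the dot on $L_1$.

Theorem \ref{4.3} at $y=0$ and Lemma \ref{4.4} describe isomorphic minimal models. Comparing
them, we see that $K^0=0$ and that $\alpha_1+Y$ is nilpotent, where
$$Y=K^1+\eps+\gamma .$$
The operator $Y$ preserves the homological degree and $\alpha_1$ raises it. Hence $Y$ is
nilpotent.

Modulo $(h,t^2)$ the differential $\delta_0^\natural$ is zero. So the relations of Lemma
\ref{3.1} hold there exactly, and not only up to homotopy. Their coefficients of $t$ are
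$$[K^1,N^0]=N^0,\qquad [N^1,X]+[N^0,X^1]=1 .$$
The operator $N^0$ lowers $q$ by $4$, so it commutes with $\eps$. Thus $[Y,N^0]=N^0$. Taking
the commutator with a nilpotent operator is a nilpotent operation, and therefore $N^0=0$. The
second relation becomes $N^1X+XN^1=1$. So the kernel of $X$ equals its image, which means that
$\HH$ is free over $\F[X]/(X^2)$. By Property \ref{1.5}(ii), $L$ is split.
\end{proof}

\begin{theorem}\label{5.2}
Let $L$ be a proper link which is not a trivial link. Then $b\ne0$ for every choice of the
base point, and $Kh(L;\Z)$ has a direct summand $\Z_2$.
\end{theorem}
\begin{proof}
We show by induction on the number of components that a proper link with $b=0$ is trivial. For
a knot this is Property \ref{1.5}(i). Otherwise $L$ is a split sum $L'\sqcup L''$, by Theorem
\ref{5.1}. The linking numbers between $L'$ and $L''$ are zero, so both links are proper. Both
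have $b=0$ by Lemma \ref{1.3}, so both are trivial. The statement about torsion now follows
from Lemma \ref{1.2}.
\end{proof}

\begin{corollary}\label{5.3}
A link $L$ is trivial if and only if $V_L(\sqrt{-1})\neq0$ and $Kh(L;\Z)$ has no direct
summand $\Z_2$.
\end{corollary}
\begin{proof}
A trivial link is proper and has torsion free homology. The converse follows from Theorem
\ref{5.2} and Property \ref{1.5}(iii).
\end{proof}

\begin{corollary}\label{5.4}
Let $L$ be a connected or split sum of a nontrivial proper link and an arbitrary link. Then
$Kh(L;\Z)$ has a direct summand $\Z_2$.
\end{corollary}
\begin{proof}
Combine Theorem \ref{5.2} with Lemmas \ref{1.3} and \ref{1.2}.
\end{proof}

\begin{example}\label{5.5}\ \\
Theorem \ref{5.2} gives a summand $\Z_2$ for every nontrivial link whose linking numbers are all
even. This includes the nontrivial boundary links and slice links, and the Brunnian links with
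at least three components. By Corollary \ref{5.3} there is also such a summand for every
nontrivial link with the Jones polynomial of a trivial link, for instance the links of
\cite{EKT}.
\end{example}

\begin{remark}\label{5.6}\ \\
We have not proved Shumakovitch's conjecture for links which are not proper. For two components,
the case left open is that of odd linking number. The proof of Theorem \ref{5.1} uses properness
only once, in Lemma \ref{4.4}, to discard the term $\sum_k\lambda_kx_k$ of Theorem \ref{3.3}. The
hypothesis cannot be removed from that theorem, since the Hopf link has $b=0$ and is not split.
\end{remark}

\end{document}
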